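# The Complexity of Mixed Strategies in Combinatorial Agency

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal who pays a team only for its joint outcome can sometimes earn more by having the agents randomize their hidden efforts. Babaioff, Feldman, and Nisan, who discovered this effect, asked whether the optimal mixed contract can be found in polynomial time from a full table of the technology, as the optimal pure contract can. We show that for a table with $N$ entries, time $N^{O(\log\log N)}$ suffices, and that time $N^{o(\log\log N)}$ does not, unless CNF formulas with long clauses can be decided in subexponential time. The lower bound holds for submodular technologies with identical costs. For submodular technologies we give a polynomial-time approximation scheme. For general technologies the lower bound extends to approximation within a factor of $2^N$.

The hardness comes from an unconditional universality theorem: the roots in the unit cube of any integer polynomial with $k$ variables and degree up to $k^{1/6}$ are encoded by the optimal contracts of a team of $O(k)$ agents. The same construction shows that the problem is $\exists\mathbb R$-complete for succinctly given coverage technologies. Finally, we show that the gain from mixing is unbounded in series-parallel networks of identical agents.

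## 1. Introduction

This paper determines how hard it is to compute an optimal mixed contract. We first recall the question and what is known about it, and then describe the answer.

### 1.1 Background: Mixed Contracts

In the combinatorial agency model of Babaioff, Feldman, and Nisan (2006), each of $n$ agents privately decides whether to work. A *technology* maps these decisions to the probability that a project succeeds. The principal promises each agent a payment upon success, and selects a Nash equilibrium of the resulting game.

Babaioff, Feldman, and Nisan (2010) showed that the best equilibrium for the principal may be mixed. They called the largest ratio between the optimal mixed and pure utilities the *price of purity* (POP). They proved that it equals 1 for supermodular technologies, conjectured a universal constant bound, and asked about series-parallel networks in particular. Dütting, Ezra, Feldman, and Kesselheim (2025) proved a constant bound for submodular and XOS technologies, and gave general four-agent technologies with an unbounded ratio. For subadditive technologies the worst ratio is $\Theta(\sqrt n)$ (Dütting et al., 2025; Ezra, Feldman, Molina, & Schlesinger, 2026).

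The algorithmic literature deals mostly with pure contracts, for technologies given by an oracle or a short description (e.g., Dütting, Ezra, Feldman, & Kesselheim, 2023; Feldman, Schlesinger, & Shani, 2026). The difficulty there is the choice among $2^n$ teams. It disappears when the input lists all $N=2^n$ success probabilities, since every team can then be tried. Mixed profiles cannot be enumerated in this way. The main algorithmic question left by Babaioff et al. (2010, Section 7) is whether the table also suffices to find the optimal mixed contract in polynomial time. To our knowledge, this question has remained open.

### 1.2 This Paper: The Cost of Optimal Mixing

We begin by showing that mixing can be indispensable in the routing networks that motivated the model. In a chain of pairs of parallel links, run by identical agents, a mixed contract can earn a constant fraction of the project's value while every pure contract that hires anyone loses money (Section 3).

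We then prove that optimal mixed contracts are *universal*. Any system of $m$ multilinear equations in $d$ variables can be turned into a submodular technology with $2d+2m$ agents of identical cost. If the system is solvable, its solutions correspond exactly to the optimal contracts. As a consequence, for coverage technologies given as a list, the mixed problem is complete for $\exists\mathbb R$, the class of the existential theory of the reals. The pure problem is in NP (Section 4).

A polynomial-size reduction says nothing about tables, because each extra agent doubles the input. To beat the table size, one agent must represent many bits. The obstacle is that the success probability is linear in each agent's effort probability, whereas reading many bits from one number takes a polynomial of high degree. We show that degree $k^{1/6}$ can be simulated in $k$ variables at once, using only $O(k)$ agents. One unconditional consequence is that the unique optimal contract can have algebraic degree $N^{\Omega(\log\log N)}$ (Section 5).

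Our main result follows (Section 6). Satisfiability with $h$ variables and clauses of length up to $h^{1/20}$ reduces to the optimal mixed contract problem with only $O(h/\log h)$ agents. The same is true of Subset Sum with $h$ numbers. A positive answer to the table question would therefore solve both problems in time $2^{O(h/\log h)}$. Together with our algorithms, this gives the picture below. The lower bounds assume that the satisfiability problem just described has no $2^{o(h)}$ algorithm (Hypothesis 2.1).

| Technology, given as a table | Exact optimum | Approximation |
|---|---|---|
| Supermodular (Babaioff et al., 2010) | polynomial | polynomial |
| Submodular | $N^{\Theta(\log\log N)}$, even with identical costs | factor $1-\epsilon$ in time $N^{O(\log(2/\epsilon))}$; no FPTAS |
| General | $N^{\Theta(\log\log N)}$ | $N^{\Theta(\log\log N)}$, even for factor $2^{-N}$ |

Here $\Theta$ means that the exponent is attained and cannot be improved to $o(\log\log N)$.

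Several ingredients have precedents. Universality and $\exists\mathbb R$-completeness are known for Nash equilibria of games with freely chosen payoffs (Datta, 2003; Schaefer & Štefankovič, 2017). In our setting all incentives come from one monotone function and every profile can be induced, so the equations must be enforced by the principal's own optimization. The count of totally mixed equilibria by McKelvey and McLennan (1997) suggests that $n$ binary-action players can carry order $n\log n$ bits. Packing logarithmically many Boolean variables into one is a standard route to $2^{\Omega(n\log n)}$ bounds (Lokshtanov, Marx, & Saurabh, 2018). Feldman et al. (2026) use, for pure contracts, agents whose payments detect whether a constraint holds. Other borrowed tools are credited where they are used.

## 2. Model and Preliminaries

We use the model of Babaioff et al. (2010). Agent $i\in[n]$ either shirks ($a_i=0$) at no cost or works ($a_i=1$) at cost $c_i>0$. The technology $t:\{0,1\}^n\to(0,1]$ is strictly increasing in each coordinate. Success is worth $v>0$ to the principal.

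In a mixed profile $q\in[0,1]^n$, the agents work independently with probabilities $q_i$. We write $t(q)$ for the expected success probability. It is the unique *multilinear* extension of $t$, meaning that it has degree at most one in each variable. Agent $i$'s marginal contribution is $\Delta_i(q)=t(1,q_{-i})-t(0,q_{-i})$.

The least payments that make $q$ an equilibrium are $c_i/\Delta_i(q)$ if $q_i>0$, and zero otherwise (Babaioff et al., 2010, Section 2). We therefore identify a contract with its profile. The total payment upon success and the principal's utility are

$$P(q)=\sum_{i:\,q_i>0}\frac{c_i}{\Delta_i(q)},\qquad u(q)=t(q)\,\bigl(v-P(q)\bigr).$$

The function $u$ is upper semicontinuous, so it attains its maximum, which we denote by $OPT$. The POP is the supremum over $v$ of $OPT/\max_{a\in\{0,1\}^n}u(a)$.

### 2.1 Coverage Technologies

A technology has *decreasing returns to scale* (DRS), or is submodular, if each $\Delta_i$ is non-increasing in the other agents' efforts. A *coverage technology* has the form

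$$t(q)=1-\sum_{T\subseteq[n]}\alpha_T\prod_{i\in T}(1-q_i),\qquad \alpha_T\ge0,\quad\sum_T\alpha_T<1.$$

That is, a fault of type $T$ occurs with probability $\alpha_T$, and is repaired if some agent in $T$ works. Every coverage technology has DRS.

### 2.2 Computation

In the *table representation*, the input consists of all $N=2^n$ values of $t$, the costs, and $v$. These are rationals of at most $b$ bits each. The decision version also receives a rational $\tau$ and asks whether $OPT\ge\tau$. For a polynomial $F$, we let $\|F\|$ be the sum of the absolute values of its coefficients. Degree means total degree, and logarithms are in base 2.

All our reductions are unconditional. To turn them into running-time lower bounds we use the following assumption.

**Hypothesis 2.1** *Satisfiability of CNF formulas with $h$ variables, and any number of distinct clauses of length at most $h^{1/20}$, cannot be decided in time $2^{o(h)}$.*

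This is a weak form of the Exponential Time Hypothesis (Impagliazzo & Paturi, 2001), which asserts exponential hardness already for clauses of length three. We do not need that stronger assertion.

Our exact upper bounds rest on a standard result.

**Theorem 2.2** (Basu, Pollack, & Roy, 2006, Chapter 13 and Section 14.2) *Let a subset of $\mathbb R^k$ be defined by sign conditions on $s$ integer polynomials of degree at most $D$, with $b$-bit coefficients. In time $(sD)^{O(k)}\mathrm{poly}(b)$ one can decide whether the set is empty. Within the same bound one can compute, as real algebraic numbers, the maximum and a maximizer of another such polynomial on the set, whenever the maximum is attained.*

## 3. Example: A Network That Needs Mixing!

A packet must cross $m$ stages in series. Each stage consists of two parallel links, and each link is run by its own agent, at cost $c=1$. Links succeed independently, with probability $\delta$ if the agent works and $\gamma$ if he shirks. One worker per stage is too unreliable over a long chain, and two workers per stage are too expensive because each relies on the other. Mixing provides a level of redundancy in between.

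**Theorem 3.1** *Let $k\ge200$ be an integer, $m=k^4$, $\delta=1-k^{-3}$, $0<\gamma\le k^{-3}$, and $v=16k^6$. Then $OPT\ge v/16$, while every pure contract in which some agent works has negative utility. Hence $POP\ge(2\gamma)^{-m}/16$.*

*Proof:* Let $\phi_i=1-\gamma-(\delta-\gamma)q_i\in[k^{-3},1-\gamma]$ be the failure probability of link $i$, and let $i'$ be the other link of its stage. The expected payment to an agent with $q_i>0$ is

$$\frac{t(q)}{\Delta_i(q)}=\frac{1-\phi_i\phi_{i'}}{(\delta-\gamma)\phi_{i'}}.$$

Choose $q$ so that every $\phi_i$ equals $k^{-2}$. Then $t(q)=(1-1/m)^m\ge1/4$, and each of the $2k^4$ agents receives at most $\frac32k^2$ in expectation. Thus $u(q)\ge4k^6-3k^6=v/16$.

Now suppose that a nonempty pure contract has nonnegative utility. A working agent receives $t/\Delta_i\ge1$ in expectation, so $vt\ge1$. A stage with two workers costs at least $2k^3$ in expectation, so there are at most $v/(2k^3)=8k^3\le m/2$ such stages. Every other stage fails with probability at least $k^{-3}/2$. It follows that $t\le e^{-k/4}$ and $vt\le16k^6e^{-k/4}<1$, a contradiction.

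The best pure contract is therefore empty, and it earns at most $v(2\gamma)^m$. □

Letting $\gamma\to0$ makes the POP unbounded on one fixed series-parallel network. Even in the special case $\gamma=1-\delta$, the POP is $n^{\Omega(n)}$.

## 4. What Can an Optimal Mixed Contract Look Like?

An agent's payment is convex in his marginal contribution. Two agents with marginal contributions $K+f$ and $K-f$ are thus cheapest when $f=0$, and they can serve to check an equation. However, the success probability and the other agents' payments also depend on the profile. The next construction makes these effects cancel exactly.

**Theorem 4.1** (**Universality**) *Let $f_1,\dots,f_m$ be multilinear integer polynomials in $x_1,\dots,x_d$. Suppose that their degrees are at most $D$, where $2\le D\le d$, and that their coefficients are at most $A\in\mathbb Z_{\ge1}$ in absolute value. Let $n=2d+2m$.*

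*In time $n^{O(D)}\mathrm{poly}(\log 2A)$ one can construct a coverage technology with $n$ agents and identical costs, and rationals $\theta\in(0,1)$, $\tau\in[\frac14,1)$ and $2\le\Lambda\le n^{O(D^2)}$, such that the following hold for $v=1$ and $x(q)=((1-q_i)/\theta)_{i\le d}$.*

1. *$OPT\le\tau$, and $q\mapsto x(q)$ is a bijection from $\{q:u(q)=\tau\}$ onto the set of common zeros of the $f_j$ in $[0,1]^d$.*
2. *If $u(q)\ge\tau-\epsilon$ with $0\le\epsilon\le1/\Lambda$, then $x(q)\in[0,\Lambda]^d$ and $|f_j(x(q))|\le A\sqrt{\Lambda\epsilon}$ for all $j$.*
3. *Only sets of at most $D+1$ agents have $\alpha_T>0$. The weights, the table entries, the cost and $\tau$ have $O(D^2\log n+\log A)$ bits each.*

*Proof:* There are $2d$ *variable agents*, with coordinates $x_1,\dots,x_d,y_1,\dots,y_d$, and $M=2m$ *checkers*, with coordinates $w_1,\dots,w_M$. A variable agent's coordinate is his shirking probability divided by $\theta$. A checker's coordinate is his shirking probability. All coordinates are nonnegative.

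**The technology.** Put $B=8M$, $\sigma_i=x_i+y_i$ and $\sigma^S=\prod_{i\in S}\sigma_i$. Define

$$H=B\sum_{S\subseteq[d],\,|S|\le D}\sigma^S,\qquad H_i=\frac{\partial H}{\partial\sigma_i},\qquad G=\frac1d\sum_{i=1}^dH_i=B\sum_{|S|<D}\Bigl(1-\frac{|S|}d\Bigr)\sigma^S,$$

$$K_{2j-1}=H-\frac G8+\frac{f_j(x)}A,\qquad K_{2j}=H-\frac G8-\frac{f_j(x)}A.$$

These polynomials are multilinear in $(x,y)$. Write $\preceq$ for coefficientwise comparison. Every monomial of $f_j$ appears in $H$ with coefficient $B\ge8$, so

$$0\preceq G\preceq H,\qquad \tfrac34H\preceq K_j\preceq\tfrac98H.\tag{1}$$

Let $H_0$ and $G_0$ be the values of $H$ and $G$ at $\sigma=(1,\dots,1)$. By symmetry, each of $H_1,\dots,H_d$ equals $G_0$ at that point. Set

$$K_0=H_0-\frac{G_0}8,\quad\kappa=\frac M{K_0^2},\quad L_0=\kappa H_0,\quad\ell_0=\kappa G_0,\quad\theta=\frac{\ell_0^2}{16d}.$$

Since $\frac78H_0\le K_0\le H_0$ and $H_0\ge B$, we have $1/H_0\le L_0<1/4$. Also $0<\ell_0\le L_0$, so $0<\theta<1$. Finally, let

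$$L=\kappa H+W,\qquad W=\sum_{j=1}^Mw_jK_j,\qquad t=1-\mu L,\qquad c=\mu^2,\qquad\tau=(1-\mu L_0)^2,$$

where $\mu$ is chosen so that $t=1/2$ when everyone shirks. In that profile $L\ge L_0$, so $\mu L_0\le1/2$ and $\tau\ge1/4$.

The polynomial $L$ is multilinear, its coefficients are nonnegative, and each coordinate has a positive linear coefficient. Hence $t$ is a strictly increasing coverage technology.

For a variable agent $a$, let $\ell_a$ be the derivative of $L$ with respect to his coordinate. His marginal contribution is $\mu\ell_a/\theta$, and that of checker $j$ is $\mu K_j$. Therefore

$$u=(1-\mu L)(1-\mu p),\qquad\text{where}\quad p=\sum_{\text{checkers }j:\,q_j>0}\frac1{K_j}+\sum_{\text{variable agents }a:\,q_a>0}\frac\theta{\ell_a}.$$

We study the excess $E=L+p-2L_0$.

**Profiles in which some agent never works.** If this agent is checker $j$, then $L\ge K_j\ge\frac34B\ge12$. If he is a variable agent, then some $\sigma_i\ge1/\theta$, and

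$$L\ge\frac{\kappa B}\theta=\frac{16dBK_0^2}{MG_0^2}\ge12.$$

In both cases $E>1$.

**Profiles in which every agent is paid.** For $s,s_0>0$ we have the identity

$$\frac1s=\frac2{s_0}-\frac s{s_0^2}+\psi(s,s_0),\qquad\psi(s,s_0)=\frac{(s-s_0)^2}{s\,s_0^2}\ge0.$$

Since $\sum_jK_j=M(H-G/8)$, it gives

$$\sum_j\frac1{K_j}=2\kappa K_0-\kappa H+\frac{\kappa G}8+\sum_j\psi(K_j,K_0).\tag{2}$$

The $2d$ partial derivatives of $H$ in $x$ and $y$ sum to $2dG$. By (1), those of $K_j$ sum to at most $\frac94dG\le\frac94dH\le3dK_j$. Thus $\sum_a\ell_a\le2d\kappa G+3dW$, and the identity gives

$$\sum_a\frac\theta{\ell_a}\ge\frac{\ell_0}4-\frac{\kappa G}8-\frac{3W}{16}+\theta\sum_a\psi(\ell_a,\ell_0).\tag{3}$$

Add (2), (3) and $L=\kappa H+W$. The terms in $H$ and $G$ cancel, and $2\kappa K_0+\ell_0/4=2L_0$. We obtain

$$E\ge\frac{13}{16}W+\sum_j\psi(K_j,K_0)+\theta\sum_a\psi(\ell_a,\ell_0)\ge0.\tag{4}$$

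The first inequality is an equality when $w=0$.

**The case $E=0$.** By (4), we have $w=0$, $K_j=K_0$ for all $j$, and $\ell_a=\ell_0$ for all $a$. Hence $f_j(x)=0$ for all $j$, and $H_i=G_0$ for all $i\in[d]$. For $i\ne l$,

$$H_i-H_l=(\sigma_l-\sigma_i)\cdot B\sum_{S\subseteq[d]\setminus\{i,l\},\ |S|\le D-2}\sigma^S.$$

The sum is positive, so all $\sigma_i$ are equal. Along the diagonal $H_i$ is strictly increasing, so their common value is 1. Thus $x\in[0,1]^d$ and $y_i=1-x_i$.

Conversely, take a common zero $x\in[0,1]^d$, and set $y_i=1-x_i$ and $w=0$. Every agent is paid, because $\theta<1$. By (4) we have $E=0$, and $L=p=L_0$. So $u=\tau$.

**Part 1.** If $u>0$, both of its factors are positive. The AM–GM inequality then gives

$$u\le\Bigl(1-\mu L_0-\frac{\mu E}2\Bigr)^2\le(1-\mu L_0)\Bigl(1-\mu L_0-\frac{\mu E}2\Bigr)\le\tau-\frac{\mu E}4.\tag{5}$$

So $u\le\tau$ always, with equality exactly at the profiles just described.

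**Part 2.** Let $\Lambda=16H_0^3/\mu$. If $u\ge\tau-\epsilon$ with $\epsilon\le1/\Lambda$, then $u>0$, and (5) gives $E\le4\epsilon/\mu\le L_0<1$. Every agent is therefore paid.

From $\kappa H\le L\le3L_0$ we get $H\le3H_0$. Thus $x_i\le H/B\le\Lambda$ and $K_j\le4H_0$. By (4),

$$(K_j-K_0)^2\le4H_0^3E\le\Lambda\epsilon.$$

The claim follows because $f_j=A(K_{2j-1}-K_{2j})/2$.

**Part 3.** The polynomial $L$ has degree at most $D+1$. The numbers $H_0,G_0,K_0$ are positive integers of size $n^{O(D)}$, so $\kappa$ and $\theta$ have numerators and denominators of that size. Written in the shirking probabilities, $L$ has $n^{O(D)}$ coefficients. They have size $n^{O(D^2)}$ and a common denominator of size $An^{O(D^2)}$. In particular $1/\mu\le n^{O(D^2)}$. The bounds on $\Lambda$, the bit lengths and the running time follow. □

**Corollary 4.2** *For coverage technologies given by the list of their nonzero weights, deciding whether $OPT\ge\tau$ is $\exists\mathbb R$-complete. This holds even if costs are identical and every listed set has at most three agents.*

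*Proof:* $OPT$ is the maximum of $t(q)(v-\sum_ip_i)$ subject to

$$0\le q_i\le1,\qquad p_i\ge0,\qquad q_i\bigl(p_i\Delta_i(q)-c_i\bigr)=0\qquad(i\in[n]).\tag{6}$$

This proves membership. It is $\exists\mathbb R$-hard to decide whether equations of the forms $X=1$, $X+Y=Z$ and $XY=1$ have a solution with all variables in $[\frac12,2]$ (Abrahamsen, Adamaszek, & Miltzow, 2018). Replace each equation $XX=1$ by $X=1$, substitute $X=(1+3x)/2$, and clear denominators. The resulting equations are multilinear, and Theorem 4.1 applies with $D=2$. □

## 5. High Degree with Few Agents

Computing the powers of each variable with its own auxiliary variables would use too many agents. Instead, we let many variables share the same auxiliary variables. Suppose these hold the first $D$ coefficients of the power series $U(T)=\prod_l(1-z_lT)^{-1}$. Then for every $i$,

$$U(T)\prod_{l\ne i}(1-z_lT)=1+z_iT+z_i^2T^2+\cdots.$$

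So each power $z_i^j$ with $j\le D$ is multilinear in the auxiliary variables and the *other* $z_l$. A matching argument lets us multiply such powers together, and gives the next lemma. Its proof, and that of the theorem after it, appear in Appendix A.

**Lemma 5.1** (**Multilinearization lemma**) *Let $k$ be sufficiently large and $2\le D\le k^{1/6}$. Let $F\neq0$ be an integer polynomial of degree at most $D$ in $z_1,\dots,z_k$. In time $k^{O(D)}\mathrm{poly}(\log2\|F\|)$ one can construct $m\le6k$ multilinear integer polynomials $f_j$ in $d\le6k$ variables $x$, the first $k$ of which are $z$. They have degree at most $D$, satisfy $\|f_j\|\le(2k)^D\|F\|$, and have the following properties.*

1. *The projection $x\mapsto z$ is a bijection from their common zeros in $[0,1]^d$ onto the zeros of $F$ in $[0,1]^k$.*
2. *If $R\ge2$, $x\in[0,R]^d$, and $|f_j(x)|\le\zeta\le R^{-2D}$ for all $j$, then $|F(z)|\le2\|F\|R^{3D^2}\zeta$.*

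**Theorem 5.2** *For $F$ as in Lemma 5.1, one can compute in time $2^{O(k)}\mathrm{poly}(\log2\|F\|)$ the table of a coverage technology with $n=\Theta(k)$ agents and identical costs, and rationals $\theta\in(0,1)$ and $\tau\in[\frac14,1)$. All these numbers have $O(D^2\log k+\log\|F\|)$ bits, and for $v=1$:*

1. *$OPT\le\tau$, and $z_i=(1-q_i)/\theta$, $i\le k$, defines a bijection from the profiles of utility $\tau$ onto the zeros of $F$ in $[0,1]^k$.*
2. *If $|F|\ge\eta$ throughout $[0,\infty)^k$, where $0<\eta\le1$, then $OPT<\tau-\eta^2\|F\|^{-4}k^{-O(D^4)}$.*

A first consequence needs no complexity assumption.

**Corollary 5.3** *For infinitely many $n$ there is a coverage technology with identical costs and $b\le\sqrt n$ whose optimal contract is unique and contains an effort probability of algebraic degree $N^{\Omega(\log\log N)}$ over $\mathbb Q$.*

*Proof:* Take $r=\lfloor k^{1/6}/2\rfloor$, $D=2r$, and

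$$F=(2z_1^r-1)^2+\sum_{i<k}(z_{i+1}^r-z_i)^2.$$

Its only zero in the cube has $z_i=2^{-1/r^i}$. By Eisenstein's criterion, $z_k$ has degree $r^k=2^{\Omega(n\log n)}$, and so does $q_k=1-\theta z_k$. The bit length is $O(k^{1/3}\log k)$. □

Thus merely listing the coefficients of the minimal polynomial of $q_k$ takes superpolynomial time. The next section shows that asking only for a decision or an approximation does not remove the difficulty.

## 6. Algorithmic Aspects of the Table Representation

We first give matching upper and lower bounds, then an approximation scheme for DRS technologies, and finally a consequence for general games.

### 6.1 The Exact Order of the Exponent

**Observation 6.1** *For any technology and costs, $OPT$ and an optimal mixed contract can be computed from the table in time $N^{O(\log\log N)}\mathrm{poly}(b)$.*

*Proof:* Program (6) has $2n$ variables and $O(n)$ polynomials of degree at most $n+1$. After clearing denominators, its coefficients have $\mathrm{poly}(N,b)$ bits. Theorem 2.2 gives time $n^{O(n)}\mathrm{poly}(b)$. □

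The next reduction, proved in Appendix B, packs order $\log h$ Boolean variables into each agent.

**Theorem 6.2** *Let $h$ be sufficiently large, and let $\Phi\ne0$ be an integer polynomial of degree at most $h^{1/20}$ in $h$ variables. In time $2^{O(h/\log h)}\mathrm{poly}(\log2\|\Phi\|)$ one can compute the table of a coverage technology with $n=\Theta(h/\log h)$ agents and identical costs, and a rational $\tau\in[\frac14,1)$, such that for $v=1$:*

1. *If $\Phi$ has a zero in $\{0,1\}^h$, then $OPT=\tau$. Otherwise $OPT<\tau$.*
2. *If $\log\|\Phi\|\le h^{1/10}$, then $b\le\sqrt n$. If in addition $\Phi$ has no zero in $\{0,1\}^h$, then $OPT<\tau-\epsilon_n$, where $\epsilon_n=2^{-\lfloor\sqrt n\rfloor}$.*

We can now answer the question of Babaioff et al. (2010).

**Theorem 6.3** (**Main theorem**) *Consider the following tasks in the table representation.*

- *(a) For a coverage technology with identical costs, decide whether $OPT\ge\tau$.*
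- *(b) For such a technology, find a rational profile with utility at least $(1-\epsilon_n)OPT$.*
- *(c) For a general technology in which all agents but one have the same cost, find a rational profile with utility at least $2^{-N}OPT$.*

*Under Hypothesis 2.1, none of them can be performed in time $N^{o(\log\log N)}\mathrm{poly}(b)$. Unconditionally, a polynomial-time algorithm for any of them would decide the formulas of Hypothesis 2.1 in time $2^{O(h/\log h)}$.*

*Proof:* Given a formula, let $\Phi$ be the polynomial that counts its violated clauses. Each clause contributes a product of at most $h^{1/20}$ factors of the form $X$ or $1-X$. Hence $\log\|\Phi\|=O(h^{1/20}\log h)$, and both parts of Theorem 6.2 apply.

An algorithm for (a) decides satisfiability directly. An algorithm for (b) returns a profile of utility at least $\tau-\epsilon_n$ if and only if the formula is satisfiable. The utility of a rational profile can be evaluated in time polynomial in the lengths of the input and the profile.

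For (c) we add one costly agent in series with the team. A similar use of an essential costly action appears in the work of Ezra et al. (2026). Let $\tau'=\tau-2^{-n}$ and $\eta=2^{-n-N-2}$. Since the new table has $2N$ entries, we put $\gamma=\eta\,2^{-N}$ and define

$$t'(q_0,q)=y\,t(q),\qquad y=\gamma+(1-\gamma)q_0,\qquad c_0=(1-\gamma)\tau'.$$

The old marginal contributions are multiplied by $y$, and the new agent's is $(1-\gamma)t(q)$. So the new utility is

$$u'(q_0,q)=y\,t(q)-t(q)P(q)-\mathbf 1[q_0>0]\,y\tau'.$$

If the formula is satisfiable, then $q_0=1$ and an optimal $q$ give $u'=2^{-n}$. If it is not, then $q_0>0$ gives $u'\le y(u(q)-\tau')<0$, and $q_0=0$ gives $u'\le\gamma<2^{-2N}2^{-n}$. An algorithm for (c) distinguishes the two cases. The new entries have $O(N)$ bits.

Finally, $n=\Theta(h/\log h)$ gives $N^{O(1)}=2^{O(h/\log h)}$ and $N^{o(\log\log N)}=2^{o(n\log n)}=2^{o(h)}$. □

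Part (b) shows that the hardness does not depend on how irrational numbers are written. Under DRS, truncating an optimal profile to $n$ binary digits per agent raises no payment, and lowers the success probability by at most $n2^{-n}$. So even these digits are hard to compute.

Taking $\Phi$ linear in Theorem 6.2 gives a second basis for the lower bound. Part (a) also holds if Subset Sum with $h$ numbers of $b$ bits cannot be solved in time $2^{o(h)}\mathrm{poly}(b)$.

### 6.2 Approximation for DRS Technologies

For DRS technologies, any fixed accuracy can be reached in polynomial time. The reason is that a constant number of effort probabilities suffices, whatever the size of the team. The proof is in Appendix C.

**Theorem 6.4** *Let $t$ have DRS, with arbitrary costs. Let $0<\epsilon<1$ and $J=\lceil4/\epsilon^2\rceil$. Some profile whose coordinates are multiples of $1/J^2$ has utility at least $(1-\epsilon)OPT$. Such a profile can be found from the table in time $N^{O(\log(2/\epsilon))}\mathrm{poly}(b)$.*

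Since $1/\epsilon_n\le N$, Theorem 6.3(b) rules out a running time polynomial in $N$, $b$ and $1/\epsilon$, under Hypothesis 2.1.

### 6.3 Two-Action Games in Normal Form

Deciding whether a two-player game has an equilibrium with prescribed minimum payoffs is NP-complete (Gilboa & Zemel, 1989). Our method settles the opposite extreme, with many players and two actions each.

**Theorem 6.5** *Consider deciding whether an $n$-player two-action game, given by its $N=2^n$ payoff vectors, has a Nash equilibrium in which all expected payoffs are nonnegative. This can be done in time $N^{O(\log\log N)}\mathrm{poly}(b)$. Under Hypothesis 2.1, it cannot be done in time $N^{o(\log\log N)}\mathrm{poly}(b)$.*

*Proof:* The conditions are $O(n)$ polynomial inequalities of degree at most $n$ in $n$ variables, so Theorem 2.2 gives the upper bound.

For the lower bound, apply Lemma 5.1 to the polynomial $F$ of Appendix B. This turns a formula into $m$ multilinear equations over $[0,1]^d$, with $d+m=O(h/\log h)$. Take $d$ players who choose bits $a_i$ and always receive zero. For each $j$, add a player who chooses a sign $s_j$ and receives $s_jf_j(a)$. A last player, whose action is irrelevant, receives $-\sum_js_jf_j(a)$.

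Every mixed profile $x$ of the first $d$ players extends to an equilibrium. In each such equilibrium, sign player $j$ receives $|f_j(x)|$ and the last player receives $-\sum_j|f_j(x)|$. All payoffs are nonnegative exactly when $x$ solves the system. □

## 7. Conclusions and Open Problems

Choosing effort probabilities is a source of computational difficulty separate from choosing a team. It persists when all teams can be enumerated, when costs are identical, and when returns are decreasing. In that setting the principal's problem already contains the solution of real polynomial equations of high degree. Restricting attention to pure contracts avoids the difficulty, but can forfeit essentially all of the utility in a simple network.

Several questions remain. We do not know the best dependence of the exponent on $\epsilon$ in Theorem 6.4, or whether Theorem 6.3(c) holds when all costs are identical. The complexity of optimal mixed contracts in series-parallel networks is also open. Finally, Theorem 6.5 concerns equilibria with a prescribed property. It would be interesting to know whether finding an arbitrary exact equilibrium of a two-action normal-form game is equally hard.

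## Appendix A. High Degree with Few Agents

We first arrange the variables in blocks, so that any few of them can be read from different blocks. This is the expander idea behind the batch codes of Ishai, Kushilevitz, Ostrovsky, and Sahai (2004).

**Lemma A.1** *Let $k$ be sufficiently large, $2\le D\le k^{1/6}$ and $s=\lfloor k/D\rfloor$. In time $k^{O(D)}$ one can find three partitions of $[k]$, each into $s$ labeled and possibly empty blocks, with the following property. For every $S\subseteq[k]$ with $|S|\le D$, one can choose for each $i\in S$ a block containing $i$, so that none of the $3s$ blocks is chosen twice.*

*Proof:* In each partition, place each element in an independent uniformly random block. Consider a set $S$ of $j$ elements and a set $\mathcal W$ of $j$ blocks, where $1\le j\le D$. Call the pair *bad* if every block that meets $S$ lies in $\mathcal W$. This has probability at most $(D/s)^{3j}$. Since $s\ge k/(2D)$, the expected number of bad pairs is at most

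$$\sum_{j=1}^D\bigl(k\cdot3s\cdot(D/s)^3\bigr)^j\le\sum_{j\ge1}(12D^5/k)^j<1.$$

There are $k^{O(D)}$ pairs. We can therefore fix the $3k$ random choices one at a time, never increasing the conditional expectation, in time $k^{O(D)}$. At the end no pair is bad, and Hall's theorem gives the required choice of blocks. □

*Proof of Lemma 5.1:* Take three copies $z^{(1)}=z$, $z^{(2)}$, $z^{(3)}$ of the variables, one for each partition. Give each block $\beta$ auxiliary variables $\xi_{\beta,1},\dots,\xi_{\beta,D}$. In total there are $d=3k+3sD\le6k$ variables.

For a block $\beta$ of partition $a$, an element $i\in\beta$, and $1\le j\le D$, define

$$U_\beta(T)=1+\sum_{e=1}^Dk^e\xi_{\beta,e}T^e,$$

$$g_{\beta,j}=[T^j]\;U_\beta(T)\prod_{l\in\beta}\bigl(1-z^{(a)}_lT\bigr),\qquad Z_{\beta,i,j}=[T^j]\;U_\beta(T)\prod_{l\in\beta\setminus\{i\}}\bigl(1-z^{(a)}_lT\bigr).$$

Here $[T^j]$ extracts the coefficient of $T^j$. Both $g_{\beta,j}$ and $Z_{\beta,i,j}$ are multilinear integer polynomials of degree at most $j$, with norm at most $(j+1)k^j\le(2k)^j$. Polynomials that belong to different blocks use disjoint sets of variables. Dividing the first generating function by $1-z^{(a)}_iT$ gives the identity

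$$Z_{\beta,i,j}=\bigl(z_i^{(a)}\bigr)^j+\sum_{e=1}^jg_{\beta,e}\,\bigl(z_i^{(a)}\bigr)^{j-e}.\tag{7}$$

Each monomial $\prod_{i\in S}z_i^{j_i}$ of $F$, with all $j_i\ge1$, has $|S|\le\sum_ij_i\le D$. Choose distinct blocks $\beta(i)\ni i$ by Lemma A.1, and replace the monomial by $\prod_{i\in S}Z_{\beta(i),i,j_i}$. The resulting polynomial $F^\sharp$ is multilinear, has degree at most $D$, and satisfies $\|F^\sharp\|\le(2k)^D\|F\|$.

The system consists of $F^\sharp$, all the $g_{\beta,j}$, and the differences $z_i^{(a)}-z_i$ for $a=2,3$. These are at most $5k+1$ polynomials, and they can be computed in the stated time.

For part 1, note that $g_{\beta,1},\dots,g_{\beta,D}$ all vanish exactly when

$$U_\beta(T)\equiv\prod_{l\in\beta}\bigl(1-z_l^{(a)}T\bigr)^{-1}\pmod{T^{D+1}}.$$

This says that $k^j\xi_{\beta,j}$ is the sum of all monomials of degree $j$ in the variables $z^{(a)}_l$, $l\in\beta$. There are at most $k^j$ such monomials. Thus every $z\in[0,1]^k$ has a unique extension satisfying all equations other than $F^\sharp=0$, and this extension lies in $[0,1]^d$. By (7), $F^\sharp$ takes the value $F(z)$ there.

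For part 2, identity (7) and the bound $|z_i^{(a)}-z_i|\le\zeta$ give

$$|Z_{\beta,i,j}-z_i^j|\le2DR^D\zeta\le R^{2D}\zeta\le1.$$

In particular, $Z_{\beta,i,j}$ and $z_i^j$ are both at most $R^{2D}$ in absolute value. Replacing the factors of a monomial one at a time changes its value by at most $DR^{2D^2}\zeta\le R^{3D^2}\zeta$ in total. Hence

$$|F(z)|\le|F^\sharp(x)|+\|F\|R^{3D^2}\zeta\le2\|F\|R^{3D^2}\zeta.\qquad\square$$

*Proof of Theorem 5.2:* Apply Theorem 4.1 to the system of Lemma 5.1, with $A=(2k)^D\|F\|$. Then $2k\le n\le24k$. The bit lengths, the time to write the table, and part 1 follow at once.

For part 2, let

$$\epsilon=\frac{\eta^2}{16A^2\|F\|^2\Lambda^{6D^2+1}}\ge\eta^2\|F\|^{-4}k^{-O(D^4)},$$

and suppose that $u(q)\ge\tau-\epsilon$. By Theorem 4.1, $x(q)\in[0,\Lambda]^d$, and every $|f_j(x(q))|$ is at most

$$\zeta=\frac{\eta}{4\|F\|\Lambda^{3D^2}}\le\Lambda^{-2D}.$$

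Lemma 5.1 with $R=\Lambda$ gives $|F(z)|\le\eta/2$ at a nonnegative point $z$, a contradiction. □

## Appendix B. The Reduction from Boolean Equations

*Proof of Theorem 6.2:* Let $\lambda=\lfloor h^{1/20}\rfloor$, let $r=2^\ell$ be the largest power of two not exceeding $\lambda$, and let $D=2\lambda^2$. Split the Boolean variables into $k=\lceil h/\ell\rceil=\Theta(h/\log h)$ groups of size at most $\ell$. For large $h$ we have $D\le2h^{1/10}\le k^{1/6}$.

We encode an assignment to group $i$ by the binary digits of a number $X_i\in\{0,\dots,r-1\}$. Let $\pi_j$ be the polynomial of degree less than $r$ that maps each of these numbers to its $j$th digit. By Lagrange interpolation, $r!\,\pi_j$ has integer coefficients and norm $r^{O(r)}$.

In $\Phi$, substitute $\pi_j(X_i)$ for the $j$th variable of group $i$, and multiply by $(r!)^\lambda$. This gives an integer polynomial $V(X_1,\dots,X_k)$ of degree at most $\lambda^2$, with $\|V\|\le\|\Phi\|h^{O(D)}$. Define

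$$\omega(X)=\prod_{a=0}^{r-1}(X-a),\qquad F(z)=V(rz)^2+\sum_{i=1}^k\omega(rz_i)^2.$$

Then $F$ has degree at most $D$, and $\|F\|\le\|\Phi\|^2h^{O(D)}$. It has a zero in $[0,1]^k$ if and only if $\Phi$ has one in $\{0,1\}^h$. Theorem 5.2 gives part 1 and the running time.

Now suppose that $\log\|\Phi\|\le h^{1/10}$. Then $\|V\|$ and $\|F\|$ are at most $h^{O(D)}$. The bit length is $O(D^2\log h)$, which is at most $\sqrt n$ for large $h$.

Suppose also that $\Phi$ has no Boolean zero. We claim that $F\ge h^{-O(D)}$ on $[0,\infty)^k$. Let $z\ge0$ and $e=\sqrt{F(z)}$. If $e>2^{-r}$, the claim holds at $z$, so assume $e\le2^{-r}$.

Let $a_i$ be an element of $\{0,\dots,r-1\}$ nearest to $rz_i$. Every factor of $\omega(rz_i)$ other than $rz_i-a_i$ has absolute value at least $1/2$. Hence $|rz_i-a_i|\le2^re\le1$, and so $rz\in[0,r]^k$. On this box, $V$ is Lipschitz in the maximum norm with constant $Dr^D\|V\|\le h^{O(D)}$. Since $V(a)$ is a nonzero integer,

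$$1\le|V(a)|\le|V(rz)|+h^{O(D)}2^re\le h^{O(D)}e.$$

This proves the claim.

By part 2 of Theorem 5.2,

$$\tau-OPT>h^{-O(D^4)}=2^{-O(h^{2/5}\log h)}.$$

Since $\sqrt n=\Theta(\sqrt{h/\log h})$, this exceeds $\epsilon_n$ for large $h$. □

## Appendix C. Approximation for DRS Technologies

Under DRS, all mixed second derivatives of the multilinear extension are nonpositive. Hence each $\Delta_i$ is non-increasing on the cube. Also $s\mapsto t(sq)$ is concave, so $t(sq)\ge s\,t(q)$ for $s\in[0,1]$.

**Lemma C.1** *Let $t$ have DRS, and let $\nu=1/J$ for an integer $J\ge2$. For every profile $q$ there is a profile $\tilde q$, whose coordinates are multiples of $\nu^2$, such that $u(\tilde q)\ge u(q)-\nu\,v\,t(q)$.*

*Proof:* Round the coordinates independently. If $q_j\ge\nu$, round it down to a multiple of $\nu^2$. If $q_j<\nu$, set $\tilde q_j=\nu$ with probability $(1-\nu)q_j/\nu$, and $\tilde q_j=0$ otherwise. In both cases $\mathbb E\,\tilde q_j\ge(1-\nu)q_j$. By multilinearity,

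$$\mathbb E\,t(\tilde q)=t(\mathbb E\,\tilde q)\ge t\bigl((1-\nu)q\bigr)\ge(1-\nu)t(q).$$

Let $S$ be the support of $q$, and let $\Pi(x)=\sum_{i\in S}c_i\,t(x)/\Delta_i(x)$. Fix all coordinates except $x_j$. Then $t$ is a positive increasing affine function of $x_j$, and $\Delta_i$ is a positive non-increasing one. So each term of $\Pi$ has the form

$$C_0+C_1\frac{x_j}{1-\beta x_j},\qquad C_1\ge0,\quad0\le\beta<1.$$

Rounding down does not increase such a term. The random rounding does not increase its expectation, because

$$\frac{(1-\nu)q_j}\nu\cdot\frac\nu{1-\beta\nu}\le q_j\le\frac{q_j}{1-\beta q_j}.$$

Applying this to one coordinate at a time gives $\mathbb E\,\Pi(\tilde q)\le\Pi(q)$. The support of $\tilde q$ lies in $S$, so

$$\mathbb E\,u(\tilde q)\ge v\,\mathbb E\,t(\tilde q)-\mathbb E\,\Pi(\tilde q)\ge u(q)-\nu\,v\,t(q).$$

Some outcome of the rounding does at least as well as this expectation. □

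*Proof of Theorem 6.4:* Let $q$ be optimal, and let $\rho=1-P(q)/v$ be the share that the principal keeps. Then $OPT=\rho\,v\,t(q)$, and $\rho>0$ because $u(0)>0$. If $\rho\ge\epsilon/4$, the loss in Lemma C.1 is $OPT/(J\rho)\le\epsilon\,OPT$, as required.

Suppose that $\rho<\epsilon/4$. We show that a single agent suffices, in the spirit of the separation between one highly paid agent and the rest in the work of Dütting et al. (2023). Order the agents in the support of $q$. Let $i$ be the first at which the cumulative payment exceeds $v/2$. Let $A$ and $A'$ be the sets of agents before and after $i$. Each of these sets is paid at most $v/2$ in total.

Let $q^A$ agree with $q$ on $A$ and be zero elsewhere. By DRS, $P(q^A)\le v/2$. Optimality of $q$ gives $t(q^A)\,v/2\le OPT$, that is, $t(q^A)\le2\rho\,t(q)$. The same holds for $A'$.

Let $e_i$ be the pure profile in which only $i$ works. A nonnegative submodular function is subadditive, so taking expectations gives

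$$t(q)\le t(q^A)+t(q^{A'})+t(e_i).$$

Hence $t(e_i)\ge(1-4\rho)t(q)$. By DRS, $P(e_i)\le P(q)$, and therefore

$$u(e_i)\ge(1-4\rho)\,t(q)\,\bigl(v-P(q)\bigr)\ge(1-\epsilon)OPT.$$

In both cases the required profile lies on the grid. The grid has $(J^2+1)^n=N^{O(\log(2/\epsilon))}$ points, and the algorithm evaluates all of them. □
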